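\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Ordinary cohomology and toric Fano manifolds]{Ordinary cohomology distinguishes toric Fano manifolds of large pseudo-index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A toric manifold is determined topologically by its equivariant cohomology, but in general not by its ordinary cohomology. We prove that ordinary cohomology suffices for a toric Fano manifold $X$ of complex dimension $n$ and pseudo-index at least $2\log_2n+4$: every isomorphism between the cohomology ring of $X$ and that of an arbitrary toric or quasitoric manifold is induced by a weakly equivariant homeomorphism. In this range, which includes all Picard numbers, the cohomological rigidity problem and the $c_1$-rigidity conjecture for toric Fano manifolds therefore have affirmative answers. For isomorphisms preserving Pontryagin classes we obtain the same conclusion whenever the pseudo-index is at least six.
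\end{abstract}

\maketitle

\section{Introduction}

By a \emph{toric manifold} we mean a compact smooth toric variety. Masuda \cite{masu08} showed that its equivariant cohomology algebra determines the underlying simplicial complex of its fan, and the edge vectors of the fan up to sign. These data determine the manifold with the action of the compact torus. (To fix the signs, and so the variety, one adds the equivariant first Chern class, see \cite[Remark 2.5]{hi-ku-ma22}.) He asked whether the ordinary cohomology ring already determines a toric manifold, or a quasitoric manifold, up to homeomorphism. This is the \emph{cohomological rigidity problem}; its strong form asks whether every ring isomorphism is induced by a homeomorphism \cite{ma-su08}. The answer is affirmative for second Betti number two \cite{ch-pa17} and for Bott manifolds \cite{ch-hw-ja25}, among other cases. However, Fu, Gong, Ivanov and Li \cite{fgil26} recently found projective counterexamples in every complex dimension $n\ge4$.

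The problem remains open for toric \emph{Fano} manifolds, those whose first Chern class $c_1$ is ample. Within this class it has been solved when $n\le4$ or $b_2\ge 2n-2$ (\cite{hi-ku-ma22}, \cite{choi26}). Cho, Lee, Masuda and Park \cite[Conjecture 1.4]{clmp23} further conjectured that two toric Fano manifolds are isomorphic as varieties if there is a $c_1$-preserving isomorphism between their cohomology rings. This is known for Fano Bott manifolds \cite{clmp23}, for $b_2=2$ \cite{clmp2}, and for $n\le 4$ or $b_2\ge2n-2$ \cite{hi-ku-ma22}. Cho \cite{cho26} proved that an isomorphism between the cohomology rings of any two toric Fano manifolds comes from an isomorphism of varieties if it preserves the \emph{total} Chern class. What is missing, then, is a way to recover characteristic classes from the ring.

The \emph{pseudo-index} $\iota_X$ of a toric Fano manifold $X$ is the least value of $c_1(X)$ on an invariant curve. It lies between $1$ and $n+1$. Our main result recovers the torus action from the ring as soon as $\iota_X$ is of logarithmic size. Cohomology has integer coefficients unless otherwise indicated, ring isomorphisms preserve degrees, and \emph{weakly equivariant} means equivariant up to an automorphism of the compact torus $(S^1)^n$.

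\begin{theo}\label{main}
Let $X$ be a toric Fano manifold with $m$ invariant divisors, and suppose that
\[
\iota_X\ge 2\lfloor\log_2m\rfloor+2.
\]
Let $M$ be any toric or quasitoric manifold and let $\Phi\colon H^*(M)\to H^*(X)$ be a ring isomorphism.
\begin{enumerate}
\item $\Phi$ is induced by a weakly equivariant homeomorphism $X\to M$, which can be taken to be a diffeomorphism if $M$ is a projective toric manifold.
\item If $M$ is a toric manifold and $\Phi(c_1(M))=c_1(X)$, then $\Phi$ is induced by an isomorphism of varieties.
\end{enumerate}
\end{theo}

Since $m=n+b_2(X)$ and $b_2(X)(\iota_X-1)\le n$ by \cite{casa06}, the hypothesis holds if $\iota_X\ge2\log_2n+4$. It does not bound the Picard number or impose a bundle structure. In fact, every projective toric manifold is an invariant submanifold of such an $X$ with the same Picard number (see the end of Section~\ref{filt}). We stress that $M$ need not be Fano, or even algebraic.

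We also prove that the logarithm can be replaced by the constant $6$ if $\Phi$ preserves Pontryagin classes (Theorem~\ref{pont}). This classifies toric Fano manifolds of pseudo-index at least six up to homeomorphism. Unlike Cho's theorem it needs a bound on the pseudo-index, but it assumes neither that $c_1$ is preserved nor that $M$ is Fano. We do not settle the two Fano problems above for small pseudo-index.

The proof of Theorem~\ref{main} compares two polynomials, the product of the invariant divisor classes of $X$ and the corresponding product for $M$. They agree modulo $2$ by $K$-theory, and we use the Fano condition to lift this congruence to all powers of $2$.

Section~\ref{cohom} collects the facts we need on cohomology rings. In Section~\ref{filt} we filter the ideal of relations of $H^*(X)$. Theorem~\ref{main} is proved in Section~\ref{proof}, and Section~\ref{pontr} deals with Pontryagin classes.

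\bigskip

\section{Ordinary cohomology and fan}\label{cohom}

Let $M$ be a toric or quasitoric manifold of real dimension $2n$. We orient $M$ and its characteristic submanifolds $M_1,\dots,M_m$. In the toric case these are the invariant divisors, and we use the complex orientations. Let $D_i\in H^2(M)$ be the Poincar\'e dual of $M_i$, and let $v_i\in\Z^n$ be the primitive vector describing the circle which fixes $M_i$. We write $[m]=\{1,\dots,m\}$ and
\[
\Sigma=\{Q\subset[m]\mid \textstyle\bigcap_{i\in Q}M_i\ne\emptyset\},
\]
the empty set being included. In the toric case $(\Sigma,\{v_i\})$ is the fan of $M$.

Let $S$ be the symmetric algebra of the lattice $H^2(M)$, graded so that $H^2(M)$ has degree one. Its elements are polynomials on $H_2(M)$, and we write $\alpha\cdot\gamma$ for the value of $\alpha\in H^2(M)$ on $\gamma\in H_2(M)$. For $Q\subset[m]$ we put $D_Q=\prod_{i\in Q}D_i\in S$. The following facts are standard.

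\begin{prop}[see \cite{da-ja91}, \cite{bu-pa15}]\label{facts}
\leavevmode
\begin{enumerate}
\item The map $\gamma\mapsto(D_i\cdot\gamma)_i$ identifies $H_2(M)$ with the lattice $\{(a_i)\in\Z^m\mid\sum a_iv_i=0\}$. For each maximal simplex $\sigma\in\Sigma$, the $D_i$ with $i\notin\sigma$ form a basis of $H^2(M)$. In particular $m=n+b_2(M)$, and every $D_i$ is primitive.
\item $H^*(M)=S/I$, where $I=(D_Q\mid Q\notin\Sigma)$. This ring is torsion free, and $D_\sigma$ generates $H^{2n}(M)$ for each maximal simplex $\sigma$.
\item The tangent bundle of $M$ is stably isomorphic to a sum of complex line bundles with first Chern classes $D_1,\dots,D_m$.
\item Let $\mathcal Z_\Sigma=\bigcup_{Q\in\Sigma}(D^2)^Q\times(S^1)^{[m]\setminus Q}\subset\C^m$, and let $H\subset(S^1)^m$ be the subtorus defined by the lattice in (1). Then $M$ is equivariantly homeomorphic to the free quotient $\mathcal Z_\Sigma/H$, and $D_i$ is the class of the line bundle associated with the $i$-th coordinate character of $H$.
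\end{enumerate}
\end{prop}

It follows from (2) that
\begin{equation}\label{face}
Q\in\Sigma\quad\text{if and only if}\quad D_Q\ne0\ \text{ in }H^*(M;\F_2).
\end{equation}
Thus the ring and the classes $D_i$ together determine everything. Here is the precise statement, in which primes refer to a second toric or quasitoric manifold $M'$.

\begin{lemm}\label{realize}
Let $\Phi\colon H^*(M')\to H^*(M)$ be a ring isomorphism such that $\Phi(D_i')=\epsilon_iD_i$ with $\epsilon_i=\pm1$ for all $i$. Then $\Phi$ is induced by a weakly equivariant homeomorphism, which can be taken to be a diffeomorphism if $M$ and $M'$ are projective toric manifolds. If $M$ and $M'$ are toric and all $\epsilon_i$ are $1$, then $\Phi$ is induced by an isomorphism of varieties.
\end{lemm}

\begin{proof}
This is essentially contained in \cite{masu08} and \cite{hi-ku-ma22}. We have $\Sigma=\Sigma'$ by (\ref{face}), and the automorphism $(g_i)\mapsto(g_i^{\epsilon_i})$ of $(S^1)^m$ takes $H$ to $H'$. Conjugating the coordinates with $\epsilon_i=-1$ gives a homeomorphism of $\mathcal Z_\Sigma$ which is equivariant with respect to this automorphism. The resulting homeomorphism $M\to M'$ pulls $D_i'$ back to $\epsilon_iD_i$, so it induces $\Phi$.

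In the projective case, $M$ and $M'$ are smooth quotients of level sets of moment maps in $\C^m$. These level sets are invariant under conjugation of coordinates. They are $(S^1)^m$-equivariantly diffeomorphic, because their equivariant diffeomorphism type depends only on $\Sigma$ (\cite[Theorem 4.1]{bo-me06}). So the same construction gives a diffeomorphism.

Finally, if all $\epsilon_i$ are $1$, then the $v_i$ and the $v_i'$ satisfy the same linear relations, and $v_i\mapsto v_i'$ is an isomorphism of fans.
\end{proof}

\bigskip

\section{A filtration of the ideal of relations}\label{filt}

From now on $X$ is a toric Fano manifold, $\iota=\iota_X$, $c_1=c_1(X)$, and the notation of Section~\ref{cohom} without primes refers to $X$.

Let $Q\subset[m]$ and let $1_Q$ be its indicator function. Since the fan is smooth and complete, there is a unique expression $\sum_{i\in Q}v_i=\sum_ib_iv_i$ with nonnegative integers $b_i$ whose support $\{i\mid b_i>0\}$ belongs to $\Sigma$. We define $\beta_Q\in H_2(X)$ by
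\[
D_i\cdot\beta_Q=1_Q(i)-b_i.
\]
When $Q$ is a minimal non-face this is the primitive relation of Batyrev \cite{baty91}, but we need all subsets $Q$. Clearly $\beta_Q=0$ if and only if $Q\in\Sigma$. We put $\B=\{\beta_Q\mid Q\notin\Sigma\}$, and for $\beta\in\B$ we put
\[
P(\beta)=\{i\mid D_i\cdot\beta>0\},\qquad N(\beta)=\{i\mid D_i\cdot\beta<0\},
\]
and $k(\beta)=|P(\beta)|$, $l(\beta)=|N(\beta)|$. When $\beta$ is fixed we simply write $P,N,k,l$. Note that $D_i\cdot\beta=1$ for $i\in P$.

\begin{lemm}\label{beta}
Let $Q\subset[m]$ and $\beta\in\B$.
\begin{enumerate}
\item $\beta_Q=\beta$ if and only if $P\subset Q$ and $(Q\setminus P)\cup N\in\Sigma$. In particular $N\in\Sigma$ and $\beta_P=\beta$.
\item If $\gamma\in H_2(X)$ satisfies $D_i\cdot\gamma\le1_Q(i)$ for all $i$ and $\gamma\ne\beta_Q$, then $\omega\cdot\gamma<\omega\cdot\beta_Q$ for every ample class $\omega$.
\item $k-l\ge k-\sum_{i\in N}|D_i\cdot\beta|=c_1\cdot\beta\ge\iota$.
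\item If $Q\notin\Sigma$, then $|Q|\ge\iota$.
\end{enumerate}
\end{lemm}

\begin{proof}
The equality $\beta_Q=\beta$ means that the numbers $1_Q(i)-D_i\cdot\beta$ are nonnegative and have support in $\Sigma$. They are nonnegative exactly when $P\subset Q$, and then their support is $(Q\setminus P)\cup N$. This proves (1).

For (2), write $\omega=\sum h_iD_i$ and let $\varphi$ be the function which is linear on each cone of the fan and satisfies $\varphi(v_i)=h_i$. Ampleness means that $\varphi$ is strictly convex: for $b_i\ge0$ we have $\sum b_ih_i\ge\varphi(\sum b_iv_i)$, with equality only when the support of $(b_i)$ is in $\Sigma$. Taking $b_i=1_Q(i)-D_i\cdot\gamma$, we obtain
\[
\omega\cdot\gamma=\sum_{i\in Q}h_i-\sum_ib_ih_i<\sum_{i\in Q}h_i-\varphi\Big(\sum_{i\in Q}v_i\Big)=\omega\cdot\beta_Q.
\]

By (2) with $\gamma=0$, the class $\beta$ lies in the cone of effective curves. On a projective toric manifold every integral class in this cone is a sum of classes of invariant curves (\cite[Section 4]{casa03}). Hence $c_1\cdot\beta\ge\iota$, and (3) follows since $c_1=\sum D_i$. Finally (4) follows from (3) and $P(\beta_Q)\subset Q$.
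\end{proof}

For each $\beta\in\B$ we choose $t\in H^2(X)$ with $t\cdot\beta=1$. Then $S=S_\beta[t]$, where $S_\beta$ is the symmetric algebra of $\{\alpha\in H^2(X)\mid\alpha\cdot\beta=0\}$, and the coefficient of $t$ in $\alpha\in H^2(X)$ is $\alpha\cdot\beta$. We denote the degree in $t$ by $\deg_\beta$. The polynomial $D_P$ is monic in $t$ of degree $k$.

We number the elements of $\B$ as $\beta_1,\dots,\beta_r$ so that $c_1\cdot\beta_1\le\dots\le c_1\cdot\beta_r$. Fix a field $\F$ and an integer $e\ge1$. Let $J_a$ be the ideal of $S\otimes\F$ generated by the powers $D_Q^e$ with $\beta_Q\in\{\beta_a,\dots,\beta_r\}$, so that
\[
(D_Q^e\mid Q\notin\Sigma)=J_1\supset J_2\supset\dots\supset J_{r+1}=0.
\]
For $\beta\in\B$ we define
\[
R_\beta=(S_\beta\otimes\F)\big/\big(D_\tau^e\mid \tau\subset[m]\setminus(P\cup N),\ \tau\cup N\notin\Sigma\big).
\]
This is a graded ring, and its part of degree zero is $\F$ because $N\in\Sigma$.

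\begin{prop}\label{step}
Let $\beta=\beta_a$ and $G\in J_a$. Then the image of $G$ in $R_\beta[t]$ is a multiple of $D_P^e$. If this image is zero, then $G\in J_{a+1}$.
\end{prop}

\begin{proof}
Let $L$ be the kernel of $S\otimes\F\to R_\beta[t]$. We claim that
\[
D_P^eL\subset J_{a+1}\subset L.
\]
If $\tau$ is as in the definition of $R_\beta$, then $\beta_{P\cup\tau}\ne\beta$ by Lemma~\ref{beta}(1), and so $c_1\cdot\beta_{P\cup\tau}>c_1\cdot\beta$ by Lemma~\ref{beta}(2). This gives the first inclusion. Next suppose that $\beta_Q=\beta_b$ with $b>a$, and put $\tau=Q\setminus(P\cup N)$. If $\tau\cup N$ were in $\Sigma$, then $\beta_{Q\cup P}=\beta$, and Lemma~\ref{beta}(2) for the set $Q\cup P$ and $\gamma=\beta_b$ would give $c_1\cdot\beta_b<c_1\cdot\beta_a$. This contradicts the numbering. Thus $D_\tau^e\in L$, which gives the second inclusion.

By Lemma~\ref{beta}(1) we can write $G=D_P^eh+G_1$ with $G_1\in J_{a+1}$. The image of $G$ in $R_\beta[t]$ is that of $D_P^eh$. If it vanishes, then $h\in L$ since $D_P$ is monic, and hence $G\in J_{a+1}$.
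\end{proof}

A multiple of $D_P^e$ in $R_\beta[t]$ whose degree in $t$ is less than $ek$ must vanish. So induction on $a$ gives the following.

\begin{prop}\label{window}
Let $G$ be an element of the ideal $(D_Q^e\mid Q\notin\Sigma)$ of $S\otimes\F$. If $\deg_\beta G<e\,k(\beta)$ for every $\beta\in\B$, then $G=0$.
\end{prop}

The ideals $J_a$ are an algebraic counterpart to Kirwan's stratification of an unstable locus \cite{kirw84}, and Proposition~\ref{window} is modeled on the grade restriction windows of geometric invariant theory (see \cite{halp15}). The advantage of the classes $\beta_Q$ is that their positive weights are all equal to $1$, so that the Fano condition becomes the inequality $k>l$ between numbers of divisors.

\begin{rema}
Let $Y$ be any projective toric manifold with an ample class $\omega=\sum h_iD_i$, where the $h_i$ are positive integers. Repeating the $i$-th coordinate $1+sh_i$ times in the quotient construction of $Y$ gives a projective toric manifold $Y_s$ (see \cite{bbcg15}). It contains $Y$ as an invariant submanifold and has the same Picard group and ample cone, while $c_1(Y_s)=c_1(Y)+s\omega$. For large $s$ it is Fano, and its pseudo-index and its number of invariant divisors both grow linearly in $s$. Therefore Theorem~\ref{main} applies to $Y_s$ for all large $s$.
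\end{rema}

\bigskip

\section{Proof of Theorem~\ref{main}}\label{proof}

We identify $H^*(M)$ with $H^*(X)$ through $\Phi$, and denote the data of $M$ by $D_i'$ and $\Sigma'$. The two manifolds have the same $n$, $m$, $S$ and $I$. We put $\nu=\lfloor\log_2m\rfloor+1\ge2$, so that
\[
m<2^\nu\qquad\text{and}\qquad \iota\ge2\nu\ge\nu+2.
\]
Our aim is to show that the polynomials
\[
F=D_1\cdots D_m\qquad\text{and}\qquad F'=D_1'\cdots D_m'
\]
in $S$ are proportional.

The first step adapts the calculation of the $J$-groups of real projective spaces by Adams \cite{adam65}.

\begin{lemm}\label{mod2}
After renumbering, $D_i'\equiv D_i\pmod 2$ for all $i$, and $\Sigma'=\Sigma$.
\end{lemm}

\begin{proof}
Let $K\subset H^*(X;\Q)$ be the ring spanned over $\Z$ by the classes $e^\alpha$ with $\alpha\in H^2(X)$, and let $K^j$ be the $j$-th power of the ideal generated by the classes $e^\alpha-1$. The rule $\alpha_1\cdots\alpha_j\mapsto\prod(e^{\alpha_i}-1)$ defines a surjection from the part of $S$ of degree $j$ onto $K^j/K^{j+1}$. It factors through $H^{2j}(X)$, since $\prod_{i\in Q}(e^{D_i}-1)=0$ for $Q\notin\Sigma$. Taking leading terms gives an inverse, so $K^j/K^{j+1}\cong H^{2j}(X)$.

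Put $\td(x)=x/(1-e^{-x})$, $\Td=\prod\td(D_i)$ and $\Td'=\prod\td(D_i')$. By Proposition~\ref{facts}(3) and the integrality theorem for stably complex manifolds \cite{at-hi59}, the numbers $\int_X\xi\Td$ and $\int_X\xi\Td'$ are integers for all $\xi\in K$. The pairing $(\xi,\eta)\mapsto\int_X\xi\eta\Td$ vanishes on $K^i\times K^j$ for $i+j>n$ and induces the Poincar\'e pairing for $i+j=n$. Hence it is unimodular on $K$. The functional $\xi\mapsto\int_X\xi\Td'$ is therefore represented by an element of $K$, which means that
\[
\Td'/\Td\in K.
\]

Fix $\gamma\in H_2(X)$ and put $a_i=D_i\cdot\gamma$, $d_i=D_i'\cdot\gamma$. By Lemma~\ref{beta}(4), the substitution $\alpha\mapsto(\alpha\cdot\gamma)x$ defines a ring homomorphism $H^*(X;\Q)\to\Q[x]/(x^{\nu+2})$. It maps $K$ into the subring generated by $e^{\pm x}$, which is $\Z[y]/(y^{\nu+2})$ with $y=e^x-1$. Let $U(x)$ be the image of $\Td'/\Td$. Since $\td(3x)(1+e^{-x}+e^{-2x})=3\td(x)$, we have
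\[
U(3x)\prod_{i=1}^m(1+e^{-d_ix}+e^{-2d_ix})=U(x)\prod_{i=1}^m(1+e^{-a_ix}+e^{-2a_ix}).
\]
We apply the homomorphism $\Z[y]/(y^{\nu+2})\to\Z/2^{\nu+2}$ which sends $e^x$ to $-1$. The elements $U(x)$ and $U(3x)$ have the same image, and it is odd because $U(0)=1$. So if $p$ of the $a_i$ and $p'$ of the $d_i$ are even, then $3^{p'}\equiv3^p\pmod{2^{\nu+2}}$. The order of $3$ modulo $2^{\nu+2}$ is $2^\nu>m$, and hence $p=p'$.

Thus $\sum_i(-1)^{D_i\cdot\gamma}=\sum_i(-1)^{D_i'\cdot\gamma}$ for every $\gamma$. By linear independence of characters, the $D_i$ and the $D_i'$ form the same multiset modulo $2$. The last assertion follows from (\ref{face}).
\end{proof}

We fix such a numbering. Let $\Z_{(2)}$ be the ring of rational numbers with odd denominator, and let $J$ be the ideal of $S\otimes\Z_{(2)}$ generated by the products $D_QD_Q'$ with $Q\notin\Sigma$. Its reduction modulo $2$ is the ideal in Proposition~\ref{window} with $\F=\F_2$ and $e=2$.

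\begin{lemm}\label{double}
The ring $B=(S\otimes\Z_{(2)})/J$ is a free $\Z_{(2)}$-module, and $F'-\lambda F\in J$ for some unit $\lambda$ of $\Z_{(2)}$.
\end{lemm}

\begin{proof}
Let $\widetilde\Sigma$ be the simplicial complex on the $2m$ vertices $i,i'$ $(i\in[m])$ whose non-faces are the sets containing $\{i,i'\mid i\in Q\}$ for some $Q\notin\Sigma$. It arises from the polytopal sphere $\Sigma$ by a simplicial wedge at every vertex, so it is a sphere of dimension $n+m-1$ (see \cite{bbcg15}). The complement of a maximal simplex of $\widetilde\Sigma$ consists of one of $i,i'$ for each $i$ outside some maximal simplex of $\Sigma$.

Assign $D_i$ to the vertex $i$ and $D_i'$ to the vertex $i'$, and let $\F$ be $\Q$ or $\F_2$. Then $B\otimes\F$ is the quotient of the face ring $\F[\widetilde\Sigma]$ by the $n+m$ independent linear relations among these $2m$ classes. By Proposition~\ref{facts}(1) and Lemma~\ref{mod2}, the classes outside any maximal simplex form a basis of $H^2(X;\F)$, so these relations are a linear system of parameters. The face ring of a sphere is Gorenstein, and it follows that $B\otimes\F$ is a Poincar\'e duality algebra with top degree $n+m$, whose dimension is the number of maximal simplices of $\widetilde\Sigma$ (see \cite[Chapters II and III]{stan96}). As this dimension is the same for $\Q$ and $\F_2$, the module $B$ is free.

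The ideal $I$ is generated by the $D_Q'$ with $Q\notin\Sigma$, and also by the $D_Q$ with $Q\notin\Sigma$. The first description shows that $FI\subset J$ and the second that $F'I\subset J$. Now $(B/IB)\otimes\Q=H^*(X;\Q)$ is one-dimensional in degree $n$. By duality, the elements of degree $m$ in $B\otimes\Q$ which annihilate $I$ form a space of dimension at most one, and this space contains $F$ and $F'$.

For $\beta\in\B$ we have $\deg_\beta F=k+l<2k$. Moreover $F$ is nonzero in $S\otimes\F_2$, the $D_i$ being primitive. So $F$ is nonzero in $B\otimes\F_2$ by Proposition~\ref{window}. Therefore $F'=\lambda F$ in $B$ with $\lambda\in\Z_{(2)}$, and $\lambda$ is odd because $F'\equiv F\pmod2$.
\end{proof}

We need one elementary lemma. Let $\ord$ denote the $2$-adic valuation, with $\ord0=\infty$.

\begin{lemm}\label{count}
Let $x_1,\dots,x_\mu,y_1,\dots,y_\mu\in\Z_{(2)}$ with $\mu<2^\nu$, and let $s\ge1$. Suppose that each valuation less than $s$ occurs equally often among the $x_i$ and among the $y_i$. Let $h$ be the sum of those $\ord x_i$ which are less than $s$. If
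\[
\prod_i(1+x_it)\equiv\prod_i(1+y_it)\pmod{2^{h+2\nu s}},
\]
then the valuation $s$ also occurs equally often among the $x_i$ and the $y_i$.
\end{lemm}

\begin{proof}
Call a number \emph{low} if its valuation is less than $s$, and \emph{high} otherwise. Let $p$ be the number of low $x_i$, and put $u_i=x_i/2^s$ for high $x_i$. Substituting $t=w/2^{s-1}$, we get $\prod(1+x_it)=\kappa w^pA(w)$, where $\ord\kappa=h-p(s-1)$ and
\[
A(w)=\prod_{\text{low}}(1+2^{s-1}x_i^{-1}w^{-1})\prod_{\text{high}}(1+2u_iw)\in\Z_{(2)}[w,w^{-1}].
\]
Define $u_i'$, $\kappa'$ and $A'(w)$ from the $y_i$ in the same way. The number $p$ does not change, and $\eta=\kappa'/\kappa$ is a unit. By hypothesis, the coefficient of $w^j$ in $A-\eta A'$ has valuation at least
\[
h+2\nu s-(p+j)(s-1)-\ord\kappa=2\nu s-j(s-1),
\]
and this is at least $2\nu$ for $j\le2\nu$. For $j>2\nu$ the coefficients of $w^j$ in $A$ and $A'$ are divisible by $2^j$. Hence $A\equiv\eta A'\pmod{2^{2\nu}}$.

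Every factor of $A$ and $A'$ is invertible in the ring of formal Laurent series in $w^{-1}$ over $\Z/2^{2\nu}$, so we may compare the logarithmic derivatives $wA^{-1}dA/dw$ and $w{A'}^{-1}dA'/dw$ there. The low factors contribute only negative powers of $w$, and for $j\ge1$ the coefficient of $w^j$ in the first expression is $-(-2)^j\sum u_i^j$. Therefore
\begin{equation}\label{power}
\sum u_i^j\equiv\sum{u_i'}^j\pmod{2^\nu}\qquad\text{for }1\le j\le\nu.
\end{equation}

Consider $g(u)=\sum_{j=1}^\nu(-2)^{j-1}\binom uj$. This polynomial has degree $\nu$ and no constant term, and its coefficients lie in $\Z_{(2)}$ since $\ord(j!)\le j-1$. For a nonnegative integer $u$, expanding $(1-2)^u$ shows that $g(u)\equiv(1-(-1)^u)/2\pmod{2^\nu}$. Thus, for any $u\in\Z_{(2)}$, the value $g(u)$ is $1$ or $0$ modulo $2^\nu$ according as $u$ is odd or even. By (\ref{power}), the numbers of odd $u_i$ and of odd $u_i'$ are congruent modulo $2^\nu$. Both are less than $2^\nu$, so they are equal.
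\end{proof}

\begin{prop}\label{equal}
$F'=\lambda F$ in $S\otimes\Z_{(2)}$.
\end{prop}

\begin{proof}
Suppose not, and write $F'-\lambda F=2^TG$ with $T\ge1$ and $G\not\equiv0\pmod2$. By Lemma~\ref{double}, $G$ lies in $J$. By Proposition~\ref{window} there is $\beta\in\B$ such that the reduction of $G$ modulo $2$ has $\deg_\beta\ge2k$. We fix this $\beta$ and put $a_i=D_i\cdot\beta$ and $d_i=D_i'\cdot\beta$. Exactly $k+l<2k$ of the $a_i$ are nonzero. Hence, for some $j\ge2k$, the coefficient of $t^j$ in $F'\in S_\beta[t]$ is not divisible by $2^{T+1}$. This coefficient is an $S_\beta$-linear combination of products of $j$ of the $d_i$. It follows that
\begin{equation}\label{small}
\text{the sum of the $2k$ smallest numbers $\ord d_i$ is at most $T$.}
\end{equation}

We divide $[m]$ into \emph{blocks} according to the class of $D_i$ modulo $2$. By (\ref{small}), more of the $d_i$ than of the $a_i$ are nonzero. So there are a block $C$ and an integer $s$ such that the valuation $s$ does not occur equally often among the $a_i$ and among the $d_i$ with $i\in C$. We choose such a pair with $s$ minimal. Then $s\ge1$, since $a_i\equiv d_i\pmod2$. Let $h$ be the sum of those $\ord a_i$, $i\in[m]$, which are less than $s$. By minimality, at most $k+l$ of the $\ord d_i$ are less than $s$, and their sum is $h$. Now (\ref{small}) and Lemma~\ref{beta}(3) give
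\begin{equation}\label{large}
T\ge h+(k-l)s\ge h+2\nu s.
\end{equation}

Next we separate the block $C$ from its complement $\bar C$ by Hensel's argument. We claim that for $1\le j\le T$ there is a unit $\theta$ with
\[
D_C'\equiv\theta D_C,\qquad D_{\bar C}'\equiv\lambda\theta^{-1}D_{\bar C}\pmod{2^j}.
\]
This holds for $j=1$. Suppose that it holds for some $j<T$, and write the two differences as $2^jE$ and $2^j\bar E$. Since $F'\equiv\lambda F\pmod{2^{j+1}}$, we have $ED_{\bar C}+\bar ED_C\equiv0\pmod2$. The polynomials $D_C$ and $D_{\bar C}$ are coprime modulo $2$, and $E$ is homogeneous of the same degree as $D_C$. Hence $E\equiv cD_C$ and $\bar E\equiv cD_{\bar C}\pmod2$ for some $c\in\{0,1\}$. Replacing $\theta$ by $\theta(1+2^jc)$ proves the claim for $j+1$.

Choose $\gamma\in H_2(X)$ such that $D_i\cdot\gamma$ is odd for $i\in C$. Then $D_i'\cdot\gamma$ is also odd for $i\in C$. We evaluate the congruence $D_C'\equiv\theta D_C\pmod{2^T}$ at $\gamma+t\beta$, with $t$ an indeterminate, and divide both sides by their constant terms. The result is
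\[
\prod_{i\in C}\Big(1+\frac{d_i}{D_i'\cdot\gamma}\,t\Big)\equiv\prod_{i\in C}\Big(1+\frac{a_i}{D_i\cdot\gamma}\,t\Big)\pmod{2^T}.
\]
The sum of those $\ord a_i$, $i\in C$, which are less than $s$ is at most $h$. So Lemma~\ref{count} applies by (\ref{large}), and it contradicts the choice of $C$ and $s$.
\end{proof}

We can now finish the proof of Theorem~\ref{main}. The classes $D_i$ and $D_i'$ are primitive, so Proposition~\ref{equal} and unique factorization show that, after another renumbering, $D_i'=\epsilon_iD_i$ with $\epsilon_i=\pm1$. Part (1) follows from Lemma~\ref{realize}. In the situation of part (2) we have $\sum\epsilon_iD_i=\sum D_i$, so the sum of the $D_i$ with $\epsilon_i=-1$ is zero. A nonzero effective divisor on the projective variety $X$ has a nonzero class. Hence all $\epsilon_i$ are $1$, and Lemma~\ref{realize} applies again.

\bigskip

\section{Pontryagin classes}\label{pontr}

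The logarithm entered only when we passed from a congruence between two numbers of divisors to an equality. If the Pontryagin classes are given, positivity can take the place of these congruences.

\begin{theo}\label{pont}
Let $X$ be a toric Fano manifold with $\iota_X\ge6$ and let $M$ be any toric or quasitoric manifold. Then the conclusions of Theorem~\ref{main} hold for every ring isomorphism $\Phi\colon H^*(M)\to H^*(X)$ which preserves the total Pontryagin class. In particular, $M$ is homeomorphic to $X$ if and only if it is weakly equivariantly homeomorphic to $X$.
\end{theo}

\begin{proof}
We identify the two rings as before and use the ideals $J_a$ of Section~\ref{filt} with $\F=\Q$ and $e=1$. The total Pontryagin classes are $\prod(1+D_i^2)$ and $\prod(1+{D_i'}^2)$, so the polynomials
\[
G_j=\sum_{i=1}^mD_i^{2j}-\sum_{i=1}^m{D_i'}^{2j}\qquad(j\ge0)
\]
all lie in $J_1$. Assuming that they all lie in $J_a$, we show that they all lie in $J_{a+1}$.

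Put $\beta=\beta_a$, $a_i=D_i\cdot\beta$ and $d_i=D_i'\cdot\beta$. By Proposition~\ref{step}, $G_j$ is a multiple of $D_P$ in $R_\beta[t]$. Modulo the elements of positive degree in $R_\beta$, the polynomial $D_P$ becomes $t^k$. Therefore
\begin{equation}\label{moment}
\sum_ia_i^{2j}=\sum_id_i^{2j}\qquad\text{for }2j<k.
\end{equation}
Let $W=\{0\}\cup\{|a_i|\mid i\in[m]\}$. Let $b\ge1$ be the largest integer with $\{0,1,\dots,b\}\subset W$, and let $\rho$ be the number of remaining elements of $W$. These are distinct and at least $3$, so their sum is at least $4\rho-1$. Each element of $W$ greater than $1$ equals $|a_i|$ for some $i\in N$, and Lemma~\ref{beta}(3) gives
\begin{equation}\label{kbound}
k\ge6+2(b-1)+(4\rho-1)=2(b+1+2\rho)+1.
\end{equation}
The polynomial
\[
q(x)=\prod_{w=0}^b(x^2-w^2)\prod_{w\in W,\ w>b}(x^2-w^2)^2
\]
is even, is nonnegative on $\Z$, and vanishes exactly on $\pm W$. Its degree is less than $k$ by (\ref{kbound}). So $\sum q(d_i)=\sum q(a_i)=0$ by (\ref{moment}), and all $d_i$ lie in $\pm W$.

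Let $\widehat R$ be the completion of $R_\beta$ with respect to its grading. By what we have just shown, the series
\[
\Delta=\sum_{j\ge0}\frac{G_j}{(2j)!}=\sum_{i=1}^m(\cosh D_i-\cosh D_i')\in\widehat R[[t]]
\]
has the form $\sum_{w\in\pm W}\xi_we^{wt}$ with $\xi_w\in\widehat R$. It is also a multiple of $D_P$. Suppose that some $\xi_w$ is nonzero. Take the least degree in which some $\xi_w$ has a nonzero component, and denote the components of that degree by $\bar\xi_w$. Then $\sum\bar\xi_we^{wt}$ is the nonzero part of $\Delta$ of lowest degree in $R_\beta$. The corresponding part of $D_P$ is $t^k$, so $\sum\bar\xi_we^{wt}$ is divisible by $t^k$. In other words, $\sum_ww^j\bar\xi_w=0$ for $0\le j<k$. The set $\pm W$ has $2(b+\rho)+1\le k$ elements, so all $\bar\xi_w$ vanish by the Vandermonde determinant, a contradiction. Thus $\Delta=0$. Every $G_j$ therefore vanishes in $R_\beta[t]$, and lies in $J_{a+1}$ by Proposition~\ref{step}.

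It follows by induction that all $G_j$ are zero in $S$. Hence $\sum\cosh D_i=\sum\cosh D_i'$ as functions on $H_2(X)$, and linear independence of characters gives $D_i'=\pm D_i$ after renumbering. The proof now ends as in Section~\ref{proof}. The last assertion holds because homeomorphisms preserve rational Pontryagin classes \cite{novi65} and the cohomology is torsion free.
\end{proof}

\begin{rema}
Some lower bound on the pseudo-index is needed in both theorems. The product $\C P^1\times\C P^1$ has pseudo-index two and is diffeomorphic to the Hirzebruch surface of degree two by a map preserving Chern classes. The two surfaces are not weakly equivariantly homeomorphic, since they have two and three isotropy circles respectively. We do not know whether a constant bound suffices in Theorem~\ref{main}. By Theorem~\ref{pont}, this is the same as asking whether a constant bound forces ring isomorphisms to preserve Pontryagin classes.
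\end{rema}

\end{document}
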